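\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\begin{center}
{\large \bf Lifespan and convergence for the flow of static metrics\\
with rotational symmetry}\\
\vspace{18pt}
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
{\bf Abstract}
\end{center}
\noindent List's flow couples the Ricci flow to a scalar field in such a way that its fixed points are static vacuum metrics. Gulcev, Oliynyk and Woolgar proved that a rotationally symmetric, asymptotically flat solution on $\Rbb^n$ with no minimal hypersphere is immortal if $n=2$, and also if $n\ge3$ provided that the scalar field obeys a regularity condition at the origin. We remove both this condition and asymptotic flatness. For complete data with bounded curvature and bounded derivatives of the scalar field, the lifespan is exactly $r_\infty^2/(2(n-2))$, where $r_\infty\le\infty$ is the supremum of the area radius. When minimal hyperspheres are present, their least and greatest radii confine any singular time to a sharp interval. We also show that every immortal, asymptotically flat solution converges to flat space. For $n\ge3$ and every fall-off order less than $n$ we find the optimal rate, and the ADM mass disperses according to the heat kernel. For $n=2$ the rescaled flow converges to an expanding soliton.

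\section{Introduction}

\subsection{List's flow}

\noindent A static spacetime is described by a Riemannian metric $g$ and a function $u$ on a spatial slice. After $u$ is suitably normalized, the vacuum Einstein equations become ${\rm Ric}=du\otimes du$ and $\Delta u=0$. List \cite{List} introduced a parabolic system which has these pairs as its fixed points.

\begin{definition}
{\it List's flow} is the system
\begin{equation}\label{flow}
\partial_t g=-2\,{\rm Ric}+2\,du\otimes du\ ,\qquad \partial_t u=\Delta u\ .
\end{equation}
\end{definition}

\noindent The coupling constant $k_n$ of \cite{GOW} has been absorbed into $u$. For constant $u$, this is the Ricci flow.

We consider ${\rm O}(n)$-invariant solutions on $\Rbb^n$, $n\ge2$. If $s$ is the distance from the origin, then
\begin{equation}
g=ds^2+r^2d\Omega^2\ ,\qquad v:=\partial_s r\ ,
\end{equation}
where $r$ is the {\it area radius}. An orbit has mean curvature $(n-1)v/r$, and we call it a {\it minimal hypersphere} if $v=0$ on it. When there are none, we can write $g=f^2dr^2+r^2d\Omega^2$ with $f=1/v$.

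\begin{definition}\label{data}
Smooth ${\rm O}(n)$-invariant data $(g_0,u_0)$ are {\it admissible} if $g_0$ is complete and $|\Rm|$, $|\nabla u_0|$ and $|\nabla^2u_0|$ are bounded. They are {\it asymptotically flat of order $\tau>0$} if in addition, as $s\to\infty$,
\begin{equation}
v=v_\infty+O(s^{-\tau})\ ,\qquad |\nabla u_0|=O(s^{-1-\tau})\ .
\end{equation}
Here $v_\infty=1$ if $n\ge3$. If $n=2$, then $v_\infty$ is any positive constant, and $2\pi v_\infty$ is the cone angle at infinity. For such data we add a constant to $u_0$ so that $u_0\to0$ at infinity.
\end{definition}

\noindent Admissible data generate a unique solution on a maximal interval $[0,T_M)$. The data considered in \cite{GOW} are asymptotically flat of order one. Section 2 recalls both facts.

\subsection{Motivations and earlier work}

\noindent One would like to use List's flow to construct the static minimizers for Bartnik's quasi-local mass \cite{Bartnik}. Gulcev, Oliynyk and Woolgar \cite{GOW} proposed a first test: on $\Rbb^n$, with rotational symmetry and no minimal hypersphere, the flow ought to lead to flat space. Their Theorem 1.3 gives $T_M=\infty$ for asymptotically flat data when $n=2$. For $n\ge3$ it gives $T_M=\infty$ under the assumption that $|\nabla u|/r\le F(t)$ for some finite function $F$ on $[0,\infty)$. This is a hypothesis on the unknown solution, and it leaves room for a singularity at the origin. Convergence is left open in all dimensions, since the bound obtained for $f$ grows like a power of $t$.

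More is known when $u$ is constant and $n\ge3$. Oliynyk and Woolgar \cite{OW} proved immortality, the bound $|\Rm|\le C/(1+t)$, and pointed convergence to flat space, for asymptotically flat metrics with no minimal hypersphere. Di Giovanni \cite{DG} proved immortality assuming only that the curvature tends to zero at infinity in place of asymptotic flatness. For an end asymptotic to a cylinder of radius $r_\infty$ he showed that $2(n-2)T_M\le r_\infty^2$. The value of $T_M$ for such an end is known when the curvature is nonnegative (see \cite{DG} and \cite[Theorem A.1]{CZ2}). Extending work of Angenent and Knopf \cite{AK}, Di Giovanni also showed that certain sufficiently deep necks pinch off, while necks in nearly Euclidean metrics disappear. Hsiao \cite{Hsiao} obtained estimates $|\Rm|\le C/t$ from a lower bound on $v$, and Stolarski \cite{Stolarski} proved a related Liouville theorem for ancient flows. Without symmetry, Li \cite{Li} proved convergence of immortal asymptotically flat Ricci flows with nonnegative, integrable scalar curvature. For List's flow on closed surfaces, see Lott and Sesum \cite{LS}.

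\subsection{Overview and main results}

\noindent Our first theorem gives the lifespan exactly. It does not depend on $u_0$.

\begin{theorem}\label{thmA}
Let $(g_0,u_0)$ be admissible data with no minimal hypersphere, and let $r_\infty\in(0,\infty]$ be the supremum of the area radius of $g_0$. Then no minimal hypersphere forms, and
\begin{equation}
T_M=\frac{r_\infty^2}{2(n-2)}\quad\text{if }n\ge3\ ,\qquad T_M=\infty\quad\text{if }n=2\ .
\end{equation}
In particular, if the data are asymptotically flat, the flow is immortal in every dimension.
\end{theorem}

Thus the regularity condition of \cite{GOW} always holds, and the singularities analysed in Theorem 1.5 of that paper never occur. Next we allow minimal hyperspheres.

\begin{theorem}\label{thmB}
Let $(g_0,u_0)$ be admissible, with $r\to\infty$ as $s\to\infty$. Suppose that $g_0$ has minimal hyperspheres, and let $r_-$ and $r_+$ be the infimum and supremum of their area radii.
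\begin{enumerate}
\item[(i)] If $n\ge3$, then either $T_M=\infty$ or
\begin{equation}\label{window}
r_-^2\le 2(n-2)T_M\le r_+^2\ .
\end{equation}
No minimal hypersphere is present once $2(n-2)t>r_+^2$.
\item[(ii)] If $n=2$, then $T_M=\infty$. If the data are asymptotically flat, no minimal hypersphere is present for large $t$.
\item[(iii)] For $n\ge3$ and any prescribed $0<r_-<r_+<\infty$ and $\eta>0$, there are such data, with $u_0=0$ and $g_0$ Euclidean outside a compact set, for which $2(n-2)T_M\le r_-^2+\eta$.
\end{enumerate}
\end{theorem}

Since $r_+/r_-$ may be as close to $1$ as we like in (iii), both constants in (\ref{window}) are sharp. It was suggested in \cite{OW} that mildly pinched necks should not lead to singularities. Part (iii) shows that this fails if mildness is measured by $r_+/r_-$.

The last theorem describes all immortal, asymptotically flat solutions. For $0<\tau<n$, let $\Theta(r,t)>0$ be the solution of the heat equation on Euclidean $\Rbb^{n+2}$ with initial value $r^{-2-\tau}$. It obeys $\Theta(r,t)=t^{-1-\tau/2}\Theta(r/\sqrt t,1)$, and is given explicitly in subsection 5.3.

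\begin{theorem}\label{thmC}
Let $(g_0,u_0)$ be asymptotically flat of order $\tau$, and suppose that $T_M=\infty$. Then $g(t)=f^2dr^2+r^2d\Omega^2$ for large $t$, and the following hold.
\begin{enumerate}
\item[(i)] Suppose that $v_\infty=1$, as is automatic for $n\ge3$, and that $0<\tau<n$. Then for large $t$ and all $k\ge0$,
\begin{equation}\label{rates}
|f-1|+|u|\le C(t+r^2)^{-\tau/2}\ ,\qquad |\nabla^k\Rm|\le C_k\,t^{-1-(\tau+k)/2}\ .
\end{equation}
If the limit $\mu=\lim_{s\to\infty}r^\tau(1-v^2)$, respectively $\nu=\lim_{s\to\infty}r^{1+\tau}\partial_su_0$, exists for the initial data, then
\begin{equation}\label{profile}
\frac{1-f^{-2}}{r^2}=(\mu+o(1))\,\Theta\ ,\quad\text{respectively}\quad
\frac{\partial_su}{r}=(\nu+o(1))\,\Theta\ ,
\end{equation}
as $t\to\infty$, uniformly in $r$. Hence the rates for $f$, $u$ and $\Rm$ are optimal.
\item[(ii)] Suppose that $n=2$, with any $v_\infty>0$. Then $|\Rm|\le C/t$, and
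\begin{equation}
\sup_r\left(|u|+\left|f^{-1}-V(r^2/t)\right|\right)\to0\quad\text{as }t\to\infty\ ,
\end{equation}
where $V$ solves
\begin{equation}\label{ode}
4V'=\frac1V-\frac1{v_\infty}\ ,\qquad V(0)=1\ .
\end{equation}
\end{enumerate}
\end{theorem}

The profile $V$ is that of the expanding soliton found in \cite{GHMS}. In every dimension, the unrescaled flow converges to flat $\Rbb^n$ in the pointed sense, so the test proposed in \cite{GOW} succeeds. The theorem also shows where the mass goes. For $n\ge3$, the Misner-Sharp mass of an orbit is $m(r,t)=\frac12r^{n-2}(1-v^2)$, and its limit at infinity is the ADM mass.

\begin{corollary}\label{mass}
Let $n\ge3$. If the data in Theorem \ref{thmC} have order $n-2$ and ADM mass $m_0$, then
\begin{equation}
\sup_r\left|\,m(r,t)-m_0\int_{\{y\in\Rbb^n:\,|y|\le r\}}\frac{e^{-|y|^2/4t}}{(4\pi t)^{n/2}}\,dy\,\right|\to0\quad\text{as }t\to\infty\ .
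\end{equation}
\end{corollary}

To our knowledge, the lifespan formula without a sign condition on the curvature, the sharp interval (\ref{window}), and the asymptotics (\ref{profile}) are new even for the Ricci flow. We do not continue the flow through singularities, and we do not give a rate in Theorem \ref{thmC}(ii) when $v_\infty\ne1$.

Section 2 treats local existence and asymptotic flatness. Section 3 contains the evolution equations and maximum principles. The main point there is that $r^2+2(n-2)t$ is annihilated by the same operator that governs $v$. In section 4 we use it as a barrier for $v$, and we show that a lower bound on $v$ controls the curvature. Section 5 concerns large times. There a second solution of the heat equation, whose gradient dominates that of $u$, yields a bound on $f$ that is uniform in time. The theorems are proved in section 6.

Throughout, $C$ and $c$ denote positive constants which may change from line to line. Subscripts $s$, $t$ and $x$ denote derivatives.

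\section{Preliminaries: Local existence and asymptotic flatness}

\noindent We use the known correspondence between List's flow and the Ricci flow in one more dimension (see \cite{GOW,LS}). On $\Rbb^n\times\Rbb$, let
\begin{equation}
G=g+e^{2u}d\theta^2\ .
\end{equation}
The slices of constant $\theta$ are totally geodesic, and their unit normal is parallel along them. The curvature of $G$ consists of the curvature of $g$ and the tensor $-(\nabla^2u+du\otimes du)$, which gives the sectional curvatures of the planes containing $\partial_\theta$. The Ricci flow of $G$ reads
\[
\partial_tg=-2\,{\rm Ric}+2\nabla^2u+2\,du\otimes du\ ,\qquad \partial_tu=\Delta u+|\nabla u|^2\ ,
\]
and pulling back along the flow of $-\nabla u$ gives (\ref{flow}). We put
\begin{equation}
K(t):=\sup|\Rm_G|\ ,\qquad D(t):=\sup|\nabla\Rm_G|\ .
\end{equation}

\begin{proposition}[\cite{Shi,CZ1}; see also \cite{Hamilton}]\label{shi}
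A complete metric of bounded curvature generates a unique maximal complete Ricci flow whose curvature is bounded on compact time intervals. The flow preserves isometries. If its lifespan is finite, its curvature is unbounded. If $|\Rm|\le K_0$ on $[t-h,t]$ and $hK_0\le C_0$, then at time $t$
\begin{equation}\label{shiest}
|\nabla^k\Rm|\le C\,K_0\,h^{-k/2}\ ,
\end{equation}
where $C$ depends only on $k$, $C_0$ and the dimension.
\end{proposition}

We also need the Riccati comparison. If $y>0$ and $y''\le\kappa^2y$ on $(0,\infty)$, then $(y'/y)'\le\kappa^2-(y'/y)^2$, and so
\begin{equation}\label{riccati}
-\kappa\le y'(s)/y(s)\le\kappa+1/s\ .
\end{equation}
Taking $y=e^u$ along geodesics gives $|\nabla u|^2\le CK$, so $\nabla u$ is a complete vector field. Since translations and reflections in $\theta$ are preserved, Proposition \ref{shi} gives a unique maximal solution of (\ref{flow}) for admissible data. It is admissible at each time. On compact subintervals of $[0,T_M)$ the metrics are uniformly equivalent and, by (\ref{riccati}) with $y=r$,
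\begin{equation}\label{drift}
|v/r|\le C(1+1/s)\ .
\end{equation}
If $T_M<\infty$, then $K$ is unbounded.

Finally, consider rotationally symmetric data that are asymptotically flat in the sense of \cite[Definition 2.1]{GOW}. They have $|\Rm|=O(s^{-3})$, $|\nabla u_0|=O(s^{-2})$, bounded $\nabla^2u_0$, and Euclidean volume growth. From $r_{ss}=O(s^{-3})r$ we get $r=O(s)$ and then $v=v_\infty+O(1/s)$. The volume growth forces $v_\infty>0$. For $n\ge3$, the decay of the sectional curvature $(1-v^2)/r^2$ forces $v_\infty=1$. So Definition \ref{data} holds with $\tau=1$. By uniqueness, the solution in \cite{GOW} is the present one written in area radius gauge.

\section{Rotational symmetry}

\subsection{The evolution equations}

\noindent We do not adopt area radius gauge, since $v$ may vanish. All functions below are rotationally symmetric. Set
\begin{equation}
x:=r^2\ ,\qquad q:=r^2+2(n-2)t\ ,\qquad z:=u_s\ ,\qquad \zeta:=z/r\ ,
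\end{equation}
\begin{equation}
\lambda_1:=-\frac{v_s}{r}\ ,\qquad \lambda_2:=\frac{1-v^2}{r^2}\ ,\qquad W:=\frac{\lambda_2}{v^2}\quad(\text{where }v>0)\ .
\end{equation}
The functions $x$, $q$, $v$, $\zeta$, $\lambda_1$, $\lambda_2$ and $W$ are smooth at the origin, where $v=1$ and $\lambda_1=\lambda_2=W$. The radial sectional curvature is $\lambda_1$, and for $n\ge3$ the tangential one is $\lambda_2$. The eigenvalues of $\nabla^2u$ are $z_s$ and $v\zeta$. Hence
\begin{equation}\label{Kbound}
K\le C\sup\left(|\lambda_1|+|\lambda_2|+|\nabla^2u|+z^2\right)\ .
\end{equation}
We also have $\lambda_2\le W$, and
\begin{equation}\label{bianchi}
r\,\partial_s\lambda_2=2v(\lambda_1-\lambda_2)\ ,\qquad r\,\partial_sW=2v^{-3}(\lambda_1-v^4W)\ .
\end{equation}

For $d\ge0$ define
\begin{equation}
L_d:=\partial_t-\partial_s^2-(d-1)\frac vr\,\partial_s\ ,\qquad \cL:=L_{n-2}\ ,\quad \cH:=L_n\ ,\quad \cP:=L_{n+2}\ ,
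\end{equation}
where $\partial_t$ is taken at a fixed point of the manifold. Thus $\cH=\partial_t-\Delta$. At the origin $L_dh=h_t-d\,h_{ss}$, so $L_dh\ge h_t$ at every spatial local maximum of $h$, the origin included.

\begin{lemma}
Along the flow,
\begin{align}
\cL q&=0\ ,\qquad \cH q=-4v^2\ ,\label{eqq}\\
\cL v&=\left((n-2)\lambda_2-z^2\right)v\ ,\label{eqv}\\
\cP\zeta&=\left((n-2)\lambda_2-z^2\right)\zeta\ ,\label{eqzeta}\\
\cP\lambda_2&=2\lambda_1^2+2(n-2)\lambda_2^2+2v^2\zeta^2\ ,\label{eql2}\\
\cP W&=-6v^{-4}\lambda_1^2+2v^{-2}\zeta^2\ .\label{eqW}
\end{align}
For a function $F(x,t)$, with $F_t$ taken at fixed $x$,
\begin{equation}\label{chain}
L_dF=F_t-4xv^2F_{xx}-\left[2(n-2)+2(d-n+2)v^2\right]F_x\ .
\end{equation}
\end{lemma}

\begin{proof}
The flow equations are
\begin{equation}\label{basic}
r_t=v_s-(n-2)\frac{1-v^2}{r}\ ,\qquad \partial_t(ds)=\left((n-1)\frac{v_s}{r}+z^2\right)ds\ ,\qquad \cH u=0\ .
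\end{equation}
The first gives (\ref{eqq}), and (\ref{chain}) follows by the chain rule. The second gives $[\partial_t,\partial_s]=-((n-1)v_s/r+z^2)\partial_s$. Differentiating the first and third in $s$, we obtain (\ref{eqv}) and
\[
\cH z=-\left((n-1)v^2/r^2+z^2\right)z\ .
\]
Since $\cH r=-(n-2+v^2)/r$, the product rule for $z=r\zeta$ gives (\ref{eqzeta}). Finally, $\cL(xh)=x\cP h-2(n-2)h$ for every $h$. Apply this to $x\lambda_2=1-v^2$ and $xW=v^{-2}-1$, using $\cL F(v)=F'(v)\cL v-F''(v)x\lambda_1^2$. This gives (\ref{eql2}) and (\ref{eqW}).
\end{proof}

\subsection{Maximum principles}

\noindent Let $\rho$ be the $g_0$-distance from the origin, and let $I=[t_0,t_1]\subset[0,T_M)$. On $I$, the functions $r$, $v$ and $u$ grow at most exponentially in $\rho$, by (\ref{drift}) and the bound on $\nabla u$.

\begin{lemma}\label{mp}
Let $\Omega\subset\Rbb^n\times I$ be closed, and let $h$ be smooth near $\Omega$ with $h\le Ce^{C\rho}$. Suppose that $h\le0$ on $\Omega\cap\{t=t_0\}$ and on the boundary of $\Omega$ relative to $\Rbb^n\times I$. If $L_dh\le C(h+|h_s|)$ wherever $h>0$, then $h\le0$ on $\Omega$.
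\end{lemma}

\begin{proof}
By (\ref{basic}), $\log\rho_s=\int_0^t((n-1)\lambda_1-z^2)\,dt$. The integrand is bounded. By (\ref{shiest}), its $\rho$-derivative is bounded by $C(1+t^{-1/2})$. So $\rho_s$ and $\rho_{ss}$ are bounded. Put
\begin{equation}\label{chi}
\chi:=e^{C_2t}\cosh(C_1\rho)\ .
\end{equation}
Choose $C_1$ so large that $\chi$ grows faster than $h$. By (\ref{drift}), we can then choose $C_2$ so that $L_d\chi>C(\chi+|\chi_s|)$. At a first zero of $h-\epsilon\chi$ we would have $h=\epsilon\chi$, $h_s=\epsilon\chi_s$ and $L_d(h-\epsilon\chi)\ge0$, a contradiction. Now let $\epsilon\to0$.
\end{proof}

Call a real number $c$ a {\it simple level} of $h(\cdot,t)$ if there are no $\rho_1<\rho_2$ with $h(\rho_1,t)>c>h(\rho_2,t)$. If $h_s<0$ at a point, the value of $h$ there is not a simple level. Thus $h$ is nondecreasing exactly when all its levels are simple. The next lemma is an elementary case of the Sturmian principle \cite{Angenent}.

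\begin{lemma}\label{sturm}
Let $L_dh=0$ and $|h|\le Ce^{C\rho}$ on $\Rbb^n\times I$. A level that is simple at time $t_0$ is simple at time $t_1$.
\end{lemma}

\begin{proof}
Let $h^\pm=h\pm\epsilon\chi$, with $\chi$ as in (\ref{chi}) growing faster than $|h|$. Suppose that $c$ is simple at $t_0$ but not at $t_1$. For small $\epsilon$, the set of $(\rho_1,\rho_2,t)$ with
\[
\rho_1\le\rho_2\ ,\qquad t\in I\ ,\qquad h^-(\rho_1,t)\ge c\ge h^+(\rho_2,t)
\]
is nonempty and compact. Take an element with least $t$. Then $t>t_0$ and $\rho_1<\rho_2$. Replace $\rho_1$ by a maximum point of $h^-$ on $[0,\rho_2]$, and then replace $\rho_2$ by a minimum point of $h^+$ on $[\rho_1,\infty)$. Since $h^-<h^+$, we still have $\rho_1<\rho_2$ after each replacement, and both points are local extrema. As $L_dh^-<0<L_dh^+$, we get $h^-_t(\rho_1,t)<0<h^+_t(\rho_2,t)$. The same pair therefore lies in the set at slightly earlier times, a contradiction.
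\end{proof}

\subsection{Preservation of asymptotic flatness}

\noindent Write $\omega_p:=(1+x)^{-p/2}$.

\begin{lemma}\label{af}
Let the data be asymptotically flat of order $\tau$. Then $v^2\le\sup v^2(\cdot,0)$, and on each $[0,T]\subset[0,T_M)$
\begin{equation}
|v-v_\infty|+|u|\le C\omega_\tau\ ,\qquad |\zeta|\le C\omega_{\tau+2}\ .
\end{equation}
If $v_\infty=1$ and the limit $\mu$ or $\nu$ of Theorem \ref{thmC} exists initially, then it exists with the same value at every time.
\end{lemma}

\begin{proof}
By (\ref{eqv}), $\cL v^2\le0$ where $v^2>1$, which gives the first claim. On $[0,T]$, $r$ is comparable to $\rho$, and (\ref{chain}) gives $|L_d\omega_p|\le C\omega_{p+2}$. Suppose that $h=O(\omega_p)$ initially and $|L_dh|\le C(|h|+\omega_p)$. Comparing $\pm h$ with a large multiple of $e^{C't}\omega_p$, for large $C'$, shows that $h=O(\omega_p)$ on $[0,T]$. This applies to $u$, to $\zeta$ by (\ref{eqzeta}), and then to $v-v_\infty$ by (\ref{eqv}). In the last case note that, for $n\ge3$, $\lambda_2$ is bounded and $|\lambda_2|\le C|v-1|/x$.

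Now let $v_\infty=1$. The function $h=v-1+\frac\mu2\omega_\tau$ is $o(\omega_\tau)$ initially and obeys $|\cL h|\le C\omega_{\tau+2}$. Hence $|h|\le e^{C't}(\epsilon\omega_\tau+C_\epsilon\omega_{\tau+2})$ for every $\epsilon>0$, with $C'$ independent of $\epsilon$. So $\mu$ is preserved. The same argument applies to $\zeta-\nu\omega_{\tau+2}$, since $|\cP\zeta|\le C\omega_{\tau+4}$.
\end{proof}

\section{A priori bounds}

\noindent In this section the data are only assumed to be admissible, unless we say otherwise.

\subsection{Bounds on scalar quantities}

\noindent The following bounds are versions of those in \cite{List} and \cite[section 4]{GOW}. Here $R$ is the scalar curvature of $g$.

\begin{proposition}\label{scalar}
For $0<t<T_M$,
\begin{equation}
z^2\le\min\left\{\sup z^2(\cdot,0),\frac1{2t}\right\}\ ,\qquad R\ge-\frac n{2t}\ ,\qquad \lambda_2\ge-\frac1{2t}\ .
\end{equation}
\end{proposition}

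\begin{proof}
List's evolution equations give $\cH z^2\le-2z^4$ and $\cH S\ge\frac2nS^2$, where $S=R-z^2$ \cite[(1.6), (4.8)]{GOW}. The first two claims follow from Lemma \ref{mp} by comparison with the corresponding ODEs.

Where $\lambda_2<0$, we have $|v|\ge1$ and $|\lambda_2|\le v^2/r^2$. By (\ref{drift}) and smoothness at the origin, $\lambda_2$ and $r\lambda_2/v$ are bounded on this set during any compact time interval. By (\ref{bianchi}), $\lambda_1^2\ge\lambda_2^2+(r\lambda_2/v)\,\partial_s\lambda_2$. So (\ref{eql2}) gives $\cP\lambda_2\ge2\lambda_2^2-C|\partial_s\lambda_2|$ on this set, and the third claim follows in the same way.
\end{proof}

\subsection{A lower bound on the mean curvature of the orbits}

\noindent The next estimate is modelled on the interior gradient estimate of Ecker and Huisken \cite{EH} for mean curvature flow.

\begin{proposition}\label{grad}
Suppose that $v\ge\delta>0$ on $\{r\le r_0\}$ at $t=0$, and let $\kappa=\sup z^2(\cdot,0)$. Then
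\begin{equation}
v\ge\delta e^{-\kappa t}\left(1-q/r_0^2\right)\qquad\text{on }\Omega:=\{q\le r_0^2\}\ .
\end{equation}
\end{proposition}

\begin{proof}
Every level $c\le r_0^2$ of $q$ is simple at $t=0$, since a downward crossing would contain a point with $q=c$ and $v\le0$. By (\ref{eqq}) and Lemma \ref{sturm}, these levels stay simple. Hence $v\ge0$ on $\Omega$. The function $h=\delta e^{-\kappa t}(1-q/r_0^2)-v$ is therefore nonpositive initially and on the boundary of $\Omega$. Where $h>0$ we have $0\le v<\delta\le1$, so $\lambda_2\ge0$ and
\[
\cL h=-\kappa(h+v)-\left((n-2)\lambda_2-z^2\right)v\le-\kappa h\ .
\]
Apply Lemma \ref{mp}.
\end{proof}

\subsection{A bound on the curvature}

\noindent We begin with three interpolation inequalities at a fixed time.

\begin{lemma}\label{interp}
For every $\ell>0$, with $C=C(n)$,
\begin{align}
|\nabla^2u|&\le C\left(\ell D+\ell^{-1}\sup|z|+\sup z^2\right)\ ,\label{int1}\\
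|\lambda_1(s)|&\le C\ell D+\frac{|v(s+\ell)-v(s)|}{\int_s^{s+\ell}r\,ds}\ .\label{int2}
\end{align}
If $|\lambda_2|\le\Lambda$ everywhere and $6\ell\sqrt\Lambda\le1$, then
\begin{equation}\label{int3}
|\lambda_1|\le C\left(\ell D+\ell^{-1}\sqrt\Lambda\right)\ .
\end{equation}
\end{lemma}

\begin{proof}
Along a unit speed geodesic of $g$, the function $u''+(u')^2$ is minus a sectional curvature of $G$ in a parallel plane. So its derivative is at most $CD$ in absolute value. Averaging it over an interval of length $\ell$ gives (\ref{int1}). Likewise $|\partial_s\lambda_1|\le CD$, and integrating $v_s=-r\lambda_1$ gives (\ref{int2}).

For (\ref{int3}), let $\bar r$ be the maximum of $r$ on $[s,s+\ell]$. If $\sqrt\Lambda\,\bar r\ge\frac12$, then $|v|\le1+\sqrt\Lambda\,\bar r\le3\sqrt\Lambda\,\bar r$ on this interval, and so $r\ge\bar r/2$ there. Otherwise $|1-v^2|\le\Lambda\bar r^2\le\frac14$. Then $v$ has one sign, it varies by at most $2\Lambda\bar r^2\le\sqrt\Lambda\,\bar r$, and $r\ge\bar r/3$ on half of the interval. In both cases the quotient in (\ref{int2}) is at most $12\sqrt\Lambda/\ell$.
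\end{proof}

For constant $u$, estimates like the next one are obtained in \cite{Hsiao} by blow-up arguments (see also \cite{DG,Stolarski}). Our proof is direct. The term $\zeta^2$ in (\ref{eqW}) is what led to the regularity condition in \cite{GOW}. Interpolation shows that it is of lower order at the scale of the largest curvature.

\begin{proposition}\label{curv}
Suppose that $v\ge\delta>0$ wherever $r\le r_0$, for all $t\in[0,T]\subset[0,T_M)$. Then
\begin{equation}
K(t)\le C(n,\delta)\left(\frac1t+\frac1{r_0^2}\right)\qquad\text{for }0<t\le T\ .
\end{equation}
\end{proposition}

\begin{proof}
By translating time, it suffices to bound $N:=\sup_{(0,T]}tK(t)$ when $T\le r_0^2$. All constants below depend only on $n$ and $\delta$, and we may assume that $N$ is large. Choose $t_0$ with $t_0K(t_0)\ge N/2$, and rescale parabolically so that $t_0=N$. Then $K(N)\ge\frac12$ and $r_0^2\ge N$. On $[N/2,N]$, the definition of $N$ and Proposition \ref{scalar} give
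\[
K\le2\ ,\qquad z^2\le1/N\ ,\qquad \lambda_2\ge-1/N\ .
\]
By (\ref{shiest}), $D\le C$ on $[3N/4,N]$. On that interval, (\ref{int1}) with $\ell=N^{-1/4}$ gives
\begin{equation}\label{hess}
|v\zeta|\le|\nabla^2u|\le CN^{-1/4}\ .
\end{equation}

Consider $\Omega=\{r^2\le N,\ 3N/4\le t\le N\}$. Since $v\ge\delta$ on $\Omega$, each time slice is a ball of radius at most $\sqrt N/\delta$, and $\Omega$ is compact. On its lateral boundary $W\le1/(\delta^2N)$. At a spatial critical point of $W$, (\ref{bianchi}) gives $\lambda_1=v^4W$, and this also holds at the origin. At such a point, (\ref{eqW}) and (\ref{hess}) give
\[
\cP W\le-6\delta^4W^2+CN^{-1/2}\ .
\]
Hence, for large $C'$, there is no first point of $\Omega$ at which $W$ reaches
\[
\frac1{6\delta^4(t-3N/4)}+C'N^{-1/4}\ .
\]
So at $t=N$ we have $\lambda_2\le W\le CN^{-1/4}$ on $\{r^2\le N\}$. Elsewhere $\lambda_2\le1/r^2\le1/N$. Thus $|\lambda_2|\le\Lambda:=CN^{-1/4}$ everywhere, and (\ref{int3}) with $\ell=\Lambda^{1/4}$ gives $|\lambda_1|\le CN^{-1/16}$. By (\ref{Kbound}), $\frac12\le K(N)\le CN^{-1/16}$. This bounds $N$.
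\end{proof}

\begin{corollary}\label{life}
Suppose that $v\ge\delta>0$ on $\{r\le r_0\}$ at $t=0$. If $T_M<\infty$, then $2(n-2)T_M\ge r_0^2$.
\end{corollary}

\begin{proof}
Otherwise, define $r_1>0$ by $2r_1^2=r_0^2-2(n-2)T_M$. Proposition \ref{grad} gives $v\ge\delta e^{-\kappa T_M}r_1^2/r_0^2$ on $\{r\le r_1\}$ for all $t<T_M$. By Proposition \ref{curv}, $K$ stays bounded as $t\nearrow T_M$, a contradiction.
\end{proof}

\subsection{Disappearance of minimal hyperspheres}

\noindent Part (ii) below is a form of the shrinking of bumps in \cite{AK}. In two dimensions it gives no decay, so we use the enclosed area instead, in the spirit of \cite{AB}. For $n=2$ put
\begin{equation}
A:=\int_0^s2r\,ds\ ,\qquad E:=\int_0^s2rz^2\,ds\ .
\end{equation}
By (\ref{basic}), $A_t=4(v-1)+E$. Also $A_{ss}=2v=(v/r)A_s$. Hence
\begin{equation}\label{eqA}
\cL A=4(v-1)+E\ .
\end{equation}

\begin{proposition}\label{necks}
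\begin{enumerate}
\item[(i)] If $v\ge0$ everywhere at some time, then $v>0$ at all later times.
\item[(ii)] If $g_0$ has minimal hyperspheres and $r_+$ is the supremum of their area radii, then $q\le r_+^2$ wherever $v<0$.
\item[(iii)] If $n=2$, the data are asymptotically flat, and $T_M=\infty$, then $v>0$ for all large $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) All levels of $q$ stay simple, so $v\ge0$ persists. Since $v=1$ at the origin, the strong maximum principle for (\ref{eqv}) on $\{s>0\}$ gives $v>0$.

(ii) If a level $c$ of $q$ is not simple at $t=0$, then $r^2$ has a local maximum with value greater than $c$. So every level $c\ge r_+^2$ is simple, and it remains so.

(iii) By (i) we may assume that $g_0$ has minimal hyperspheres. Then $r_+<\infty$. Let $\epsilon=1/(2r_+)$, and consider $h=A/\sqrt t-\epsilon r^2$ at times when $\epsilon\sqrt t\ge2\max\{1,1/v_\infty\}$. By Lemma \ref{af}, $A/r^2\to1/v_\infty$ at spatial infinity, so $h\to-\infty$ there, locally uniformly in $t$. Proposition \ref{scalar} gives $E\le A/(2t)$, so (\ref{eqA}) yields $\cL h\le4(v-1)/\sqrt t$. At a positive maximum of $h$, the condition $h_s=0$ gives $v=1/(\epsilon\sqrt t)\le\frac12$, and hence $h_t\le-2/\sqrt t$. Therefore $\max h$ reaches zero in finite time and stays there. That is, for large $t$,
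\begin{equation}\label{iso}
A\le\epsilon\sqrt t\,r^2\ .
\end{equation}

Suppose that $v<0$ somewhere at such a time. Let $s_0=\sup\{s:v<0\}$, which is finite by Lemma \ref{af}, and let $r_0=r(s_0)$. Then $v(s_0)=0$, $v\ge0$ beyond $s_0$, and $r_0\le r_+$ by (ii). Since $2\lambda_1=R\ge-1/t$, we have $r_{ss}\le r/(2t)$. So at $s_0+\sqrt t$,
\[
r^2\le r_0^2\cosh^2(1/\sqrt2)\le2r_0^2\ ,\qquad A\ge2r_0\sqrt t\ .
\]
Now (\ref{iso}) gives $\epsilon r_0\ge1$, which is false. Thus $v\ge0$ for large $t$, and (i) applies.
\end{proof}

\section{Long-time behaviour}

\noindent In this section the data are asymptotically flat of order $\tau$, $T_M=\infty$, and $v>0$ for all $t\ge t_1$, where $t_1\ge1$. For these times, $x=r^2$ is a coordinate.

\subsection{A uniform bound on $f$}

\noindent The only term in (\ref{eqv}) that can drive $f$ to infinity is $z^2$, and the bound $z^2\le1/(2t)$ just fails to be integrable in time. We cancel this term with an auxiliary field. Let $\bar u$ be the bounded solution of
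\begin{equation}
\cH\bar u=0\quad(t\ge t_1)\ ,\qquad \bar u(\cdot,t_1)=C_0\,\omega_\tau\ .
\end{equation}
It is obtained as usual by exhausting $\Rbb^n$ with balls, and $0\le\bar u\le C_0$. By Lemma \ref{af}, we can choose $C_0$ so that
\begin{equation}\label{dom}
|u|\le\bar u\ ,\qquad |z|\le-\bar u_s
\end{equation}
at $t=t_1$. Both inequalities persist. The first does so by Lemma \ref{mp}. The second says that $-\bar u\pm u$ are nondecreasing, so it persists by Lemma \ref{sturm}.

\begin{proposition}\label{uniform}
There are constants $0<c_0\le1\le c_1$ such that $c_0\le v^2\le c_1$ for $t\ge t_1$. Moreover, $K\le C/t$ and $D\le Ct^{-3/2}$ for large $t$.
\end{proposition}

\begin{proof}
The upper bound on $v^2$ is in Lemma \ref{af}. By (\ref{dom}), $\cL\bar u=2(v/r)\bar u_s\le0$, and so $\cL(\bar u^2/2)\le-\bar u_s^2\le-z^2$. By (\ref{eqv}), $\cL(-\log v)\le z^2-(n-2)\lambda_2$. Hence
\begin{equation}\label{eqH}
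\cL H\le-(n-2)\lambda_2\ ,\qquad\text{where }H:=\log f+\tfrac12\bar u^2\ .
\end{equation}
The function $H$ is bounded on compact time intervals, by Lemma \ref{af}. Where $H>C_0^2/2$, we have $f>1$ and so $\lambda_2>0$. Since $H=C_0^2/2$ at the origin at time $t_1$, Lemma \ref{mp} gives $H\le\sup H(\cdot,t_1)$. This bounds $v$ below. Now apply Proposition \ref{curv} from time $t_1$, with $r_0\to\infty$, and then use (\ref{shiest}).
\end{proof}

\subsection{Uniform convergence}

\noindent Let $V$ solve (\ref{ode}). It is monotone, and $V-v_\infty$ and $V'$ decay exponentially. If $v_\infty=1$, then $V\equiv1$.

\begin{proposition}\label{conv}
As $t\to\infty$, we have $u\to0$ and $v-V(x/t)\to0$, uniformly in $x$.
\end{proposition}

\begin{proof}
Put
\[
\beta:=\min\left\{\frac\tau4,\frac{c_0}{8c_1}\right\}\ ,\qquad B:=t^\beta(x+4c_0t)^{-2\beta}\le Ct^{-\beta}\ .
\]
By (\ref{chain}), discarding a nonnegative multiple of $n-2$,
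\[
\cH B\ge\frac{\beta B}{t(x+4c_0t)^2}\left(x^2-16c_0^2t^2+32c_0v^2t^2-16\beta v^2xt\right)\ge0\ ,
\]
since the bracket is at least $x^2+16c_0^2t^2-2c_0xt$. As $\omega_\tau\le CB$ at time $t_1$, we get $|u|\le\bar u\le CB$. Next, $\cH((t-t_0)z^2+u^2/2)\le0$ for $t\ge t_0$. Applying this on the second half of $[0,t]$ gives, for large $t$,
\begin{equation}\label{zdecay}
z^2\le Ct^{-1-2\beta}\ .
\end{equation}

\medskip
\noindent{\it Case $n\ge3$.} We have $\cL B=\cH B+4v^2B_x\ge-c_0B/x$. Choose $N$ so large that $H\le NB$ and $v^2-1\le NB$ at time $t_1$, and $\bar u^2\le NB$ for all $t\ge t_1$. Where $H>NB$, we have $\log f>NB/2$, and so $1-v^2\ge2v^2\log f\ge c_0NB$. There (\ref{eqH}) gives $\cL(H-NB)\le0$. Where $v^2-1>NB$, (\ref{eqv}) gives $\cL(v^2-1)\le-2NB/x$, and so $\cL(v^2-1-NB)\le0$. By Lemma \ref{mp}, both $\log f$ and $v^2-1$ are at most $NB$ for all $t\ge t_1$. Hence $|v-1|\le Ct^{-\beta}$.

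\medskip
\noindent{\it Case $n=2$.} Now $\cL=\partial_t-4xv^2\partial_x^2$ and $A_x=1/v$. Write $V$ for $V(x/t)$, and let $\bar A=\int_0^xV^{-1}dx$. Integrating (\ref{ode}) gives $\bar A=4t(V-1)+x/v_\infty$, from which
\[
\bar A_t-4xV^2\bar A_{xx}=4(V-1)\ .
\]
Let $h=A-\bar A$, so that $v-V=-vVh_x$. By (\ref{eqA}),
\[
\cL h=4(v-V)+4x(v^2-V^2)\bar A_{xx}+E\ .
\]
Since $x\bar A_{xx}$ is bounded, (\ref{zdecay}) and (\ref{eqv}) give a constant $C_1$ such that, for large $t$,
\begin{equation}\label{two}
|\cL h|\le C_1|h_x|+C_1x\,t^{-1-2\beta}\ ,\qquad |\cL v|\le C_1t^{-1-2\beta}\ .
\end{equation}
Given $\epsilon>0$, choose $t_\epsilon$ so large that $e(t):=\epsilon+C_1\int_{t_\epsilon}^ty^{-1-2\beta}dy\le2\epsilon$ for all $t\ge t_\epsilon$.

At time $t_\epsilon$ we have $|h|\le\epsilon x+C_\epsilon$ for some $C_\epsilon\ge1$, by Lemma \ref{af}. The functions $h^\pm=\pm h-e(t)(x+C_1t)-C_\epsilon$ obey $\cL h^\pm\le C_1|h^\pm_x|$. Where they are positive, $x$ is bounded away from zero because $|h|\le Cx$, and so $|h_x^\pm|\le C|h_s^\pm|$. Lemma \ref{mp} gives $h^\pm\le0$. Since $\epsilon$ is arbitrary, $h=o(t)$ uniformly on $\{x\le Nt\}$ for each fixed $N$. Also $|h_{xx}|\le C/t$, because $v_x=-\lambda_1/(2v)$ and $K\le C/t$. By interpolation, $h_x\to0$ uniformly on $\{x\le Nt\}$, and hence so does $v-V$.

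It remains to treat $x\ge Nt$. Choose $T_\epsilon$ so that $|v-v_\infty|\le\epsilon$ for $x\ge T_\epsilon$ at time $t_\epsilon$, and put
\[
\Psi:=\frac{t+T_\epsilon}{x+8c_1(t+T_\epsilon)}\ .
\]
Then $\cL\Psi\ge0$, and $\Psi\ge1/(1+8c_1)$ for $x\le T_\epsilon$. By (\ref{two}) and Lemma \ref{mp}, $|v-v_\infty|\le e(t)+C\Psi$ for $t\ge t_\epsilon$, with $C$ independent of $\epsilon$. So $|v-v_\infty|\le2\epsilon+2C/N$ for $x\ge Nt$ and large $t$. Since $V(x/t)\to v_\infty$ as $x/t\to\infty$, the proof is complete.
\end{proof}

\subsection{Optimal rates}

\noindent Our barriers are Kummer functions. For $0<a<b$ define
\begin{equation}\label{kummer}
\Theta_{a,b}(x,t):=\frac1{\Gamma(a)(4t)^a}\int_0^1y^{a-1}(1-y)^{b-a-1}e^{-xy/4t}\,dy\ .
\end{equation}
Integrating the $y$-derivative of $y^a(1-y)^{b-a}e^{-xy/4t}$ over $[0,1]$ shows that
\begin{equation}\label{kheat}
\partial_t\Theta_{a,b}=4x\,\partial_x^2\Theta_{a,b}+4b\,\partial_x\Theta_{a,b}\ .
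\end{equation}
This is the radial heat equation in dimension $2b$. It is clear from (\ref{kummer}) that $(-\partial_x)^j\Theta_{a,b}$ lies between two positive multiples of $(x+t)^{-a-j}$ for each $j\ge0$, and that $x^a\Theta_{a,b}\to1$ as $x/t\to\infty$. In particular, the function in Theorem \ref{thmC} is
\begin{equation}
\Theta=\Theta_{\alpha,\gamma}\ ,\qquad \alpha:=1+\frac\tau2\ ,\qquad\gamma:=1+\frac n2\ .
\end{equation}
By (\ref{chain}) and (\ref{kheat}),
\begin{equation}\label{Ptheta}
\cP\Theta_{a,b}=4(b-\gamma)\,\partial_x\Theta_{a,b}+(1-v^2)\left(4x\,\partial_x^2\Theta_{a,b}+8\,\partial_x\Theta_{a,b}\right)\ .
\end{equation}

\begin{proposition}\label{sharp}
If $v_\infty=1$ and $0<\tau<n$, then the estimates (\ref{rates}) and (\ref{profile}) hold.
\end{proposition}

\begin{proof}
{\it Step 1: the barriers.} Since $v\ge\sqrt{c_0}$, we have $\int_s^{s+\ell}r\,ds\ge c\ell^2$. So (\ref{int2}) with $\ell=\epsilon\sqrt t$ gives
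\[
t|\lambda_1|\le C\epsilon+C\epsilon^{-2}\sup|v-1|\ .
\]
By Proposition \ref{conv}, $t\sup|\lambda_1|\to0$. As $x\lambda_2=1-v^2=\int_0^x\lambda_1\,dx$, it follows that $(x+t)\lambda_2\to0$ uniformly.

Because $\tau<n$, we can fix $\alpha<\alpha'<b<\gamma$ with $\alpha'\le1+\tau$. The first term in (\ref{Ptheta}) is then positive, and it dominates the second for large $t$. So there is a $t_2\ge t_1$ such that, for $t\ge t_2$ and $a\in\{\alpha,\alpha'\}$,
\begin{equation}\label{super}
\cP\Theta_{a,b}\ge c(x+t)^{-a-1}+(n-2)|\lambda_2|\,\Theta_{a,b}\ .
\end{equation}

\medskip
\noindent{\it Step 2: decay of $f$ and $u$.} At time $t_2$, Lemma \ref{af} bounds $|\zeta|$, $|\lambda_2|$ and $|W|$ by a multiple of $\Theta_{\alpha,b}$. By (\ref{eqzeta}), (\ref{super}) and Lemma \ref{mp}, $|\zeta|\le C\Theta_{\alpha,b}$ for $t\ge t_2$. Then (\ref{eql2}) and (\ref{eqW}) give
\begin{equation}\label{subsuper}
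\cP\lambda_2\ge0\ ,\qquad \cP W\le C(x+t)^{-2-\tau}\ .
\end{equation}
Using (\ref{super}) again, we find $-C\Theta_{\alpha,b}\le\lambda_2\le W\le C\Theta_{\alpha,b}$. Thus
\begin{equation}\label{decay}
|\lambda_2|+|\zeta|\le C(x+t)^{-\alpha}\ .
\end{equation}
Multiplying by $x$ bounds $f-1$. Integrating $u_x=\zeta/(2v)$ from infinity bounds $u$. This proves the first estimate in (\ref{rates}).

\medskip
\noindent{\it Step 3: decay of the curvature.} By (\ref{decay}), both $|z|$ and $|v-1|/r$ are at most $Ct^{-(1+\tau)/2}$. Since $v$ lies between positive constants, $\int_s^{s+\ell}r\,ds\ge c\,\ell\,r(s+\ell)$. So (\ref{Kbound}), (\ref{int1}) and (\ref{int2}), with $\ell=\epsilon\sqrt t$ and $\epsilon\le1$, give
\[
K(t)\le C\epsilon\sqrt t\,D(t)+C\epsilon^{-1}t^{-\alpha}\ .
\]
As $K\le C/t$, (\ref{shiest}) gives $\sqrt t\,D(t)\le C\sup_{[t/2,t]}K$. Hence the finite quantity $M(T)=\sup_{t_2\le t\le T}t^\alpha K(t)$ obeys $M(T)\le C\epsilon M(T)+C_\epsilon$, with constants independent of $T$. Taking $\epsilon$ small, we get $K\le Ct^{-\alpha}$. The second estimate in (\ref{rates}) now follows from (\ref{shiest}), because the slices of $G$ are totally geodesic.

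\medskip
\noindent{\it Step 4: the profile.} By (\ref{Ptheta}), (\ref{eqzeta}) and (\ref{decay}), both $|\cP\Theta|$ and $|\cP\zeta|$ are at most $C(x+t)^{-2-\tau}$. Let $h$ be one of
\[
W-\mu\Theta\ ,\qquad \mu\Theta-\lambda_2\ ,\qquad \pm(\zeta-\nu\Theta)\ ,
\]
where we assume that the relevant limit exists. With (\ref{subsuper}), we get $\cP h\le C(x+t)^{-\alpha'-1}$. By Lemma \ref{af}, $h=o(x^{-\alpha})$ as $x\to\infty$ at time $t_2$. So for every $\epsilon>0$, (\ref{super}) and Lemma \ref{mp} give
\[
h\le\epsilon\,\Theta_{\alpha,b}+C_\epsilon\Theta_{\alpha',b}\le C\left(\epsilon+C_\epsilon t^{\alpha-\alpha'}\right)\Theta\ .
\]
Since $\lambda_2\le W$, this proves (\ref{profile}).
\end{proof}

\section{Proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}

\begin{proof}[\bf Proof of \ref{thmA}]
Initially $v>0$, and this persists by Proposition \ref{necks}(i). For each $r_0<r_\infty$, the initial set $\{r\le r_0\}$ is compact, so Corollary \ref{life} applies. It gives $T_M=\infty$ for $n=2$, and $2(n-2)T_M\ge r_\infty^2$ for $n\ge3$. If $r_\infty<\infty$, then (\ref{eqq}) and Lemma \ref{mp} give $2(n-2)t\le q\le r_\infty^2$ for all $t<T_M$. This is the reverse inequality.
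\end{proof}

\begin{proof}[\bf Proof of \ref{thmB}(i) and (ii)]
Since $v=1$ at the origin and $r\to\infty$, we have $r_->0$. For $r_0<r_-$, the initial set $\{r\le r_0\}$ is compact and $v\ne0$ on it. In fact $v>0$ on it, because beyond any point with $v<0$ there is a local minimum of $r$ with smaller radius. Corollary \ref{life} now gives the lower bound in (\ref{window}), and $T_M=\infty$ when $n=2$. The rest of (ii) is Proposition \ref{necks}(iii).

Let $n\ge3$, and suppose that $2(n-2)T_M>r_+^2$. When $2(n-2)t>r_+^2$, we have $q>r_+^2$ everywhere. By Proposition \ref{necks}(ii) and (i), $v>0$ at all these times. The area radius is still unbounded, since $g(t)$ is equivalent to $g_0$. Applying Theorem \ref{thmA} from such a time gives $T_M=\infty$.
\end{proof}

\begin{proof}[\bf Proof of \ref{thmB}(iii)]
Fix $T$ with $r_-^2<2(n-2)T<\min\{r_+^2,r_-^2+\eta\}$. Define $c_*>0$ by $2c_*=r_+^2-2(n-2)T$, let $k=3+4/c_*$, and choose $\epsilon>0$ with
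\begin{equation}\label{eps}
\epsilon e^{kT}<\min\left\{c_*,\,2(n-2)T-r_-^2\right\}\ .
\end{equation}
Take $u_0=0$ and a smooth profile $r(s)$ with $|v|\le1$, and with $v=1$ near $0$ and for large $s$. Let it increase to $r_+$, remain constant on an interval $I_1$, decrease to $r_-$, remain constant on an interval $I_2$, and then increase. Both intervals have length $2\ell$, and $v\ne0$ outside them. Suppose that $T_M>T$. By Lemma \ref{af}, $|v|\le1$ on $[0,T]$.

Let $p_i(t)$ be the orbit that starts at the midpoint of $I_i$ and moves by mean curvature, that is, with velocity $-(n-1)(v/r)\partial_s$. By uniqueness for ODEs, $p_2$ stays outside $p_1$. By (\ref{drift}), both exist until $p_1$ reaches the origin. Let $\sigma_i$ be the signed distance from $p_i(t)$. Integrating (\ref{basic}) by parts, we find that away from the origin
\[
\cH\sigma_i=(n-1)\int_{p_i}^{s}\frac{v^2}{r^2}\,ds\ ,
\]
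which has the sign of $\sigma_i$ (compare \cite[Lemma 8.3]{Perelman}). Hence $\Xi_i:=\epsilon e^{kt}\cosh\sigma_i$ obeys $\cH\Xi_i\ge(k-1)\Xi_i$. We claim that, if $\ell$ is large,
\begin{equation}\label{trap}
r_+^2-\Xi_1<q<r_-^2+\Xi_2
\end{equation}
for $t\le T$, as long as $p_1$ has not reached the origin.

At $t=0$ this holds for large $\ell$, because $q=r_+^2$ on $I_1$, $\Xi_1\ge\epsilon\cosh\ell$ off $I_1$, and $r\le r_-+\max\{|\sigma_2|-\ell,0\}$. It holds near spatial infinity because $r\le s$. Equality cannot first occur at the origin, since there $q_s=0$ and $\partial_s\Xi_i<0$. The right-hand inequality cannot first fail elsewhere, since $\cH(q-\Xi_2)<0$ by (\ref{eqq}). At a first point of equality on the left,
\[
r^2\ge2c_*-\Xi_1\ ,\qquad 2r|v|=|\partial_s\Xi_1|\le\Xi_1\ .
\]
If $\Xi_1\le c_*$, these give $4v^2\le\Xi_1$. Otherwise $4v^2\le4\le4\Xi_1/c_*$. In both cases $\cH(q+\Xi_1)\ge(k-1)\Xi_1-4v^2>0$, a contradiction. This proves (\ref{trap}).

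By (\ref{eps}) and (\ref{trap}), $r^2>c_*$ on $p_1(t)$, so $p_1$ does not reach the origin by time $T$. But then, on $p_2(T)$,
\[
r^2<r_-^2+\epsilon e^{kT}-2(n-2)T<0\ .
\]
This is impossible, so $T_M\le T$.
\end{proof}

\begin{proof}[\bf Proof of \ref{thmC}]
Any minimal hyperspheres of asymptotically flat data lie in a compact set, so their radii are bounded. By Theorems \ref{thmA} and \ref{thmB}, $v>0$ for all large $t$, and section 5 applies. Part (ii) follows from Propositions \ref{uniform} and \ref{conv}, and the estimates of part (i) are Proposition \ref{sharp}.

For optimality, take data with no minimal hypersphere and with $\mu\ne0$ and $\nu\ne0$. By (\ref{profile}), the curvature at the origin is asymptotic to a nonzero multiple of $t^{-1-\tau/2}$. Similarly, $f(\sqrt t,t)-1$ and $u(0,t)=-\int_0^\infty\zeta/(2v)\,dx$ are asymptotic to nonzero multiples of $t^{-\tau/2}$.
\end{proof}

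\begin{proof}[\bf Proof of \ref{mass}]
Here $\mu=2m_0$, $\alpha=n/2$ and $\gamma=\alpha+1$. By (\ref{kummer}),
\[
r^n\Theta=\frac1{\Gamma(n/2)}\int_0^{r^2/4t}y^{n/2-1}e^{-y}\,dy\le1\ ,
\]
and this is the integral of the Euclidean heat kernel over the ball of radius $r$ in $\Rbb^n$. Since $m=\frac12r^n\lambda_2$, the claim follows from (\ref{profile}).
\end{proof}

\end{document}
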